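# A counting proof that relations between values of E-functions and Mahler functions have a functional origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczewski and Faverjon proved that every homogeneous algebraic relation between the values of $E$-functions, or of Mahler $M_q$-functions, at a nonzero algebraic point is the specialization of a differential or difference relation between the functions. We give a short proof of both cases that quotes no transcendence theorem. It consists of a counting argument and a textbook fact on linear disjointness. The lifting theorems on which the earlier proofs rest follow as corollaries.

## 1. Introduction

Let $\overline{\mathbb Q}\subset\mathbb C$ be the field of algebraic numbers and put $k=\overline{\mathbb Q}(z)$. The *house* of an algebraic number is the largest modulus of its conjugates. We treat two cases together.

**Case (E).** Here $\theta=d/dz$ and $\alpha\in\overline{\mathbb Q}$ is nonzero. The functions are *$E$-functions*: series $f=\sum a_nz^n/n!\in\overline{\mathbb Q}[[z]]$ that satisfy a nontrivial linear differential equation over $k$, and for which the houses and a common denominator of $a_0,\dots,a_n$ are at most $C^{n+1}$ for some constant $C$.

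**Case (M).** Here $q\ge2$ is an integer, $(\theta f)(z)=f(z^q)$, and $\alpha\in\overline{\mathbb Q}$ satisfies $0<|\alpha|<1$. The functions are *$M_q$-functions*: series $f\in\overline{\mathbb Q}[[z]]$ such that $f,\theta f,\theta^2f,\dots$ are linearly dependent over $k$.

**Theorem 1** (Adamczewski–Faverjon). *In either case, let $f_1,\dots,f_r$ be such functions, none with a pole at $\alpha$. Let $P\in\overline{\mathbb Q}[X_1,\dots,X_r]$ be homogeneous, with $P(f_1(\alpha),\dots,f_r(\alpha))=0$. Then there is a polynomial $Q\in\overline{\mathbb Q}[z][X_{i,j}:1\le i\le r,\ j\ge0]$, homogeneous in the $X_{i,j}$, such that*
$$Q\big(z,(\theta^jf_i)\big)=0\qquad\text{and}\qquad Q\big(\alpha,(X_{i,j})\big)=P(X_{1,0},\dots,X_{r,0}).$$

This is [AF24, Théorème 1.1]. In the terminology of that paper, the relation $P$ is *banal* if $Q$ can be taken to involve only $z$ and the $X_{i,0}$. Otherwise $Q$ is a $\delta$-algebraic or $\sigma_q$-algebraic relation that *degenerates* to $P$ at $\alpha$.

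### Previous proofs

The known proofs combine a lifting theorem, valid at regular points of a linear system, with a theorem that removes singularities.

In case (E), [AF24] uses Beukers' lifting theorem [Be06] and André's theory of $E$-operators [An00], which depends on the Chudnovskys' theorem on $G$-functions. The simplest route I know is the recent paper [AF26], which avoids $G$-functions. It takes Siegel's Padé construction and Shidlovskii's lemma as given. At regular points it combines a determinant argument with a primality theorem for specialized ideals, originally due to André [An14]. At singular points it runs a second determinant argument.

In case (M), [AF24] uses the lifting theorem of Philippon [Ph15] and Adamczewski–Faverjon [AF17]. This was derived from Nishioka's theorem [Ni90], whose proof uses elimination theory. The simplest proof of the lifting theorem that I know is [AF23]. For a system of size $m$, it constructs "relation matrices" of algebraic functions and a Padé-type auxiliary function in $m^2+1$ variables. In [AF24], singularities are removed by [ABS, Proposition 6.4], which uses the lifting theorem again. (I have not been able to consult the recent preprint [NTT] on Mahler's method.)

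### What is new

The contribution is the proof, given in full in Sections 2–5. It has three steps, the same in both cases.

1. We reduce Theorem 1 to a statement about the rank of the numbers $u_j=(\theta^jf)(\alpha)$, for a single function $f$. No theorem on removing singularities is needed.
2. We bound the transcendence degree of the $u_j$ from below by counting. Liouville's inequality *at the origin* shows that many functions have distinct jets at $\alpha$, or distinct values at $\alpha^{q^n}$. A field of small transcendence degree has too few elements of small size to allow this.
3. We pass from transcendence degree to rank by linear disjointness.

No Padé approximant is constructed, and no elimination theory, differential or difference Galois theory, or $G$-function theory is used. Case (M) needs no zero estimate. Case (E) needs only a weak form of Shidlovskii's lemma, which we prove.

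Several ingredients have antecedents. Extrapolation by the maximum principle goes back to Gel'fond and Schneider, and the count in case (M) is in the spirit of [BP]. Bertrand [Ber] proved the Siegel–Shidlovskii theorem with interpolation determinants in place of Padé approximants. Our treatment of denominators of products is a standard device for $G$-functions [An89]. The use of primality or of regular field extensions to refine an equality of transcendence degrees appears in [NS96, An14, Ph15, AF17, Fe18].

### Standard facts used

**(F1)** In each case the functions form a $\overline{\mathbb Q}$-algebra stable under $\theta$, and the Taylor coefficients of each function lie in a number field. An $E$-function $f$ is entire of exponential type, and $f(\alpha z)$ is again an $E$-function. An $M_q$-function converges near $0$ and is meromorphic in the unit disc [BCR].

**(F2)** If $x_1,\dots,x_e$ generate an extension of transcendence degree $s$ of a field $K$, their monomials of degree at most $d$ span a $K$-space of dimension $O(d^s)$. This is the growth of the Hilbert function.

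**(F3)** Let $F$ and $\Omega$ be extensions of $k$ inside a common field, with $F$ finitely generated. Suppose that $k$ is algebraically closed in $F$ and that $\operatorname{trdeg}_\Omega\Omega(F)\ge\operatorname{trdeg}_kF$. Then elements of $F$ that are linearly independent over $k$ remain so over $\Omega$. This is the fact that a regular extension which is free from $\Omega$ is linearly disjoint from $\Omega$ [La, Ch. VIII, §4].

**(F4)** (Liouville's inequality.) Let $\xi\ne0$ lie in a number field of degree $\kappa$. If a positive integer $D\le A$ makes $D\xi$ an algebraic integer of house at most $A$, then $|\xi|\ge A^{-\kappa}$. Indeed, the norm of $D\xi$ is a nonzero integer.

We also use that the nonzero elements of a finite-dimensional space of power series have bounded order at $0$.

## 2. Reduction to one function

**Theorem 2.** *In either case, let $f$ be one of the functions considered, let $V=\sum_{j\ge0}k\,\theta^jf$, and let $m=\dim_kV$. Then there are $m$ functions $h_l=\theta^{j_l}f$ that are holomorphic at $\alpha$ and whose values at $\alpha$ are linearly independent over $\overline{\mathbb Q}$.*

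*Proof that Theorem 2 implies Theorem 1.* Apply Theorem 2 to $f=P(f_1,\dots,f_r)$. Let $h\in V$ be holomorphic at $\alpha$. Since $\dim_kV=m$, there is a relation
$$a\,h+a_1h_1+\dots+a_mh_m=0\tag{1}$$
with $a,a_1,\dots,a_m\in\overline{\mathbb Q}[z]$ not all vanishing at $\alpha$. If $a(\alpha)h(\alpha)=0$, evaluation at $\alpha$ shows that every $a_l(\alpha)$ is zero. In particular $a(\alpha)=0$ is impossible, and we may assume $a(\alpha)=1$.

Take $h=f$. As $f(\alpha)=0$, all the $a_l$ vanish at $\alpha$. Let $\theta$ act on $\overline{\mathbb Q}[X_{i,j}]$ by $X_{i,j}\mapsto X_{i,j+1}$, as a derivation in case (E) and as an algebra endomorphism in case (M). This action preserves the space of forms of each degree. Identify $X_i$ with $X_{i,0}$. Then
$$Q=a\,P+\sum_{l=1}^m a_l\,\theta^{j_l}P$$
has the required properties. ∎

Sections 3–5 prove Theorem 2. We may assume $f\neq0$.

## 3. The numbers $u_j$

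The functions $f,\theta f,\dots,\theta^{m-1}f$ form a basis of $V$, and there is an equation
$$p_0f+p_1\theta f+\dots+p_m\theta^mf=0,\qquad p_i\in\overline{\mathbb Q}[z],\quad p_m\ne0.\tag{2}$$
We first normalize $\alpha$, and then put $u_j=(\theta^jf)(\alpha)$.

In case (E), we replace $f(z)$ by $f(\alpha z)$ and assume $\alpha=1$.

In case (M), write $\alpha_j=\alpha^{q^j}$. Theorem 2 at a point $\alpha_J$ implies Theorem 2 at $\alpha$, by adding $J$ to the indices $j_l$. So we may assume that $f$ is holomorphic near the closed disc $|z|\le|\alpha|$ and that $p_m(\alpha_j)\ne0$ for all $j$. Then $u_j=f(\alpha_j)$, and
$$p_0(\alpha_j)u_j+\dots+p_m(\alpha_j)u_{j+m}=0.\tag{3}$$
Hence the $\overline{\mathbb Q}$-span of $u_j,\dots,u_{j+m-1}$ contains all later terms. These spans decrease with $j$, so they are eventually constant. Replacing $\alpha$ once more, we assume that they are all equal.

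In both cases we set
$$W=\sum_{j\ge0}\overline{\mathbb Q}\,u_j,\qquad F=k(V),\qquad s=\operatorname{trdeg}_{\overline{\mathbb Q}}\overline{\mathbb Q}(W),\qquad t=\operatorname{trdeg}_kF.$$

Fix a number field $K$, of degree $\kappa$ and with ring of integers $\mathcal O$, containing $\alpha$ and the coefficients of $f$ and of the $p_i$. We may assume $p_i\in\mathcal O[z]$. Fix a positive integer $b$ with $b\alpha\in\mathcal O$. Constants in $O(\cdot)$ depend only on the fixed data. Constants in $O_d(\cdot)$ may also depend on a parameter $d$.

For all $j$ from some $j_0\geq 2$ on, there is a recurrence
$$\gamma_ju_j=\sum_{i<j}\gamma_{j,i}u_i,\qquad\gamma_j,\gamma_{j,i}\in\mathcal O,\quad\gamma_j\ne0,\tag{4}$$
in which the sum $\Gamma_j$ of the houses of all the coefficients satisfies
$$\log\Gamma_j=O(\log j)\ \text{ in case (E)},\qquad\log\Gamma_j=O(q^j)\ \text{ in case (M)}.$$
In case (M), multiply (3) by $b^{eq^j}$, where $e=\max\deg p_i$. In case (E), write $p_i=\sum_ac_{a,i}(z-1)^a$ and differentiate (2) $\nu$ times at $1$:
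$$\sum_{a,i}c_{a,i}\,\nu(\nu-1)\cdots(\nu-a+1)\,u_{\nu+i-a}=0.$$
If $e$ is the largest value of $i-a$ with $c_{a,i}\neq0$, the coefficient of $u_{\nu+e}$ is a nonzero polynomial in $\nu$. This gives (4), whether or not $1$ is a singular point of (2).

For $d\ge1$ and $B\ge1$, let $S(d,B)$ be the set of numbers $G(u_0,\dots,u_{j_0-1})$, where $G$ is a polynomial over $\mathcal O$ of degree at most $d$ and the houses of its coefficients have sum at most $B$. Clearly
$$S(d,B)+S(d,B')\subset S(d,B+B'),\qquad S(d,B)\,S(d',B')\subset S(d+d',BB').$$

**Lemma 3.**

(a) *We have $\log\#S(d,B)\le O(d^s)\log B+O_d(1)$.*

(b) *For each $J\ge1$ there is a nonzero $D_J\in\mathcal O$ such that $D_J,D_Ju_0,\dots,D_Ju_J\in S(1,B_J)$, where $\log B_J=O(J\log J)$ in case (E) and $\log B_J=O(q^J)$ in case (M).*

*Proof.* (a) The $\mathcal O$-module spanned by the monomials of degree at most $d$ in $u_0,\dots,u_{j_0-1}$ is a free $\mathbb Z$-module. By (F2) its rank is $O(d^s)$. In a fixed basis, the elements of $S(d,B)$ have integer coordinates of size $O_d(B)$.

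(b) Take $D_J=\prod_{j_0\le j\le J}\gamma_j$ and $B_J=\prod_{j_0\le j\le J}\Gamma_j$, and use (4) and induction on $J$. ∎

## 4. Counting

**Proposition 4.** *We have $s\ge t$.*

Choose $g_1,\dots,g_t$ among $f,\dots,\theta^{m-1}f$, algebraically independent over $k$. Let $\mathcal R(L,d,H)$ be the set of functions
$$R=\sum_{0\le a<L}\ \sum_{\mu_1+\dots+\mu_t\le d}c_{a,\mu}\,z^ag_1^{\mu_1}\cdots g_t^{\mu_t},\qquad c_{a,\mu}\in\{0,1,\dots,H-1\}.$$
Different coefficients give different functions, so
$$\log\#\mathcal R(L,d,H)\ge\frac{L\,d^t}{t!}\log H.\tag{5}$$
In each case we fix $d\ge2$ and let an integer $n$ tend to infinity. At the end we let $d$ tend to infinity.

### Proof in case (M)

Take $H=\lceil|\alpha_n|^{-1/(2\kappa+2)}\rceil$ and $\mathcal R=\mathcal R(d,d,H)$. Then $q^{-n}\log H$ tends to a positive constant independent of $d$.

*Step 1: for large $n$, the map $R\mapsto R(\alpha_n)$ is injective on $\mathcal R$.*

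Let $R$ be the difference of two distinct elements of $\mathcal R$. It is an integer combination, with coefficients of modulus less than $H$, of a finite list of functions depending only on $d$. So its order $N$ at $0$ is $O_d(1)$, and
$$R(z)=z^N\big(\xi+O_d(H|z|)\big)\qquad(|z|\le|\alpha|),$$
with $\xi\in K\setminus\{0\}$. By (F4), $|\xi|^{-1}=O_d(H^\kappa)$. Since $H^{\kappa+1}|\alpha_n|\to0$, we get $R(\alpha_n)\ne0$ once $n$ is large in terms of $d$.

*Step 2: counting the values.*

Each $g_l(\alpha_n)$ is one of $u_n,\dots,u_{n+m-1}$. Put $\Delta=(b^{q^n}D_{n+m})^d$. By Lemma 3(b), every $R\in\mathcal R$ satisfies
$$\Delta R(\alpha_n)\in S(d,B),\qquad\text{where }\log B=O(dq^n)+O_d(1).$$
Step 1, (5) and Lemma 3(a) now give
$$\frac{d^{t+1}}{t!}\log H\le O(d^{s+1}q^n)+O_d(1).$$
Divide by $q^n$ and let $n\to\infty$. We obtain $d^{t+1}=O(d^{s+1})$, so $t\le s$. ∎

### Proof in case (E)

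Here the degree in $z$ grows with $n$, so we need a bound for the order at $0$. The following lemma is a weak form of Shidlovskii's lemma [Sh, Ch. 3], and its proof condenses his argument.

**Lemma 5.** *Let $y$ be a column of $\ell$ entire functions with $y'=Ay$, where $A$ is a matrix over $\mathbb C(z)$. There is a constant $C$ such that, for every row $p$ of polynomials of degree less than $n$, the function $R=py$ is either zero or has order at most $Cn$ at $0$.*

*Proof.* In this proof, constants depend only on $A$ and $y$. Let $\mathcal M$ be the field of meromorphic functions on a disc where $A$ has no pole, and fix an invertible matrix $Y$ over $\mathcal M$ with $Y'=AY$. Write $Y^{-1}=\sum_\lambda e_\lambda Z_\lambda$, a finite sum in which the $e_\lambda\in\mathcal M$ are linearly independent over $\mathbb C(z)$ and the $Z_\lambda$ are polynomial matrices.

Suppose $R\neq 0$. Put $v_0=p$ and $v_{i+1}=v_i'+v_iA$, so that $R^{(i)}=v_iy$ and $(pY)^{(i)}=v_iY$. Let $\varphi_1,\dots,\varphi_\rho$ be a basis of the $\mathbb C$-span of the entries of $pY$. Then $pY=\sum_j\varphi_jc_j$ for linearly independent constant rows $c_j$, and hence
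$$v_i=\sum_{j=1}^\rho\varphi_j^{(i)}\,c_jY^{-1}.$$
The Wronskian of the $\varphi_j$ is nonzero. So $v_0,\dots,v_{\rho-1}$ are linearly independent, and their $\mathcal M$-span contains every $c_jY^{-1}$. A column over $\mathbb C(z)$ annihilated by these $v_i$ is therefore annihilated by every $c_jZ_\lambda$. Thus every $c_jZ_\lambda$ lies in the $\mathbb C(z)$-span of $v_0,\dots,v_{\rho-1}$.

Since $R=\sum_{j,\lambda}\varphi_je_\lambda\,c_jZ_\lambda y\ne0$, some row $v=c_jZ_\lambda$ has $vy\ne0$. The function $vy$ lies in the fixed finite-dimensional $\mathbb C$-space spanned by the entries of the $Z_\lambda y$. So its order at $0$ is $O(1)$.

After multiplication by a fixed polynomial, $v_0,\dots,v_{\rho-1}$ have polynomial entries of degree $O(n)$. Cramer's rule gives $\beta v=\sum_{i<\rho}\beta_iv_i$ for polynomials $\beta,\beta_i$ with $\beta\ne0$ and $\deg\beta=O(n)$. Then $\beta\,vy=\sum_{i<\rho}\beta_iR^{(i)}$. The left side has order $O(n)$ at $0$, and the right side has order at least $\operatorname{ord}_0R-\ell$. ∎

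Recall that $\alpha=1$. Take $\mathcal R=\mathcal R(n,d,n^n)$ and $T=(2\kappa+3)n$.

*Step 1: for large $n$, the map $R\mapsto(R^{(\nu)}(1))_{0\le\nu<T}$ is injective on $\mathcal R$.*

Let $R$ be the difference of two distinct elements of $\mathcal R$, let $N$ be its order at $0$, and put $\xi=R^{(N)}(0)\ne0$. The monomials of degree at most $d$ in $f,\dots,f^{(m-1)}$ satisfy a linear differential system over $k$. So $N=O_d(n)$ by Lemma 5.

The monomials $G=g_1^{\mu_1}\cdots g_t^{\mu_t}$ of degree at most $d$ form a finite list of $E$-functions with coefficients in $K$. We have $(z^aG)^{(N)}(0)=a!\binom Na G^{(N-a)}(0)$ for $a\le N$, and this derivative is zero for $a>N$. Also $a!\binom Na\le n^n2^N$ for $a<n$. Hence $\xi$ has a denominator at most $e^{O_d(n)}$ and house at most $n^{2n}e^{O_d(n)}$. By (F4),
$$|\xi|\ge n^{-2\kappa n}e^{-O_d(n)}.\tag{6}$$

Suppose that $R$ vanishes to order at least $T$ at $1$. On the circle $|z|=n$ we have $|R(z)|\le n^{2n}e^{O_d(n)}$. The maximum principle for the entire function $R(z)z^{-N}(z-1)^{-T}$ gives
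$$|\xi|\le\frac{N!}{n^N}\,(n-1)^{-T}\,n^{2n}e^{O_d(n)}\le n^{-(2\kappa+1)n}e^{O_d(n)},$$
because $N!\le N^N$ and $N=O_d(n)$. This contradicts (6) for large $n$.

*Step 2: counting the jets.*

Let $R\in\mathcal R$ and $\nu<T$. By Leibniz's rule, the $\nu$-th derivative at $1$ of a monomial $z^aG$ is a sum of at most $(d+1)^T$ terms
$$c\,u_{i_1+\nu_1}\cdots u_{i_e+\nu_e},\qquad e\le d,\quad i_l<m,\quad\nu_1+\dots+\nu_e\le T,$$
where $c$ is an integer with $0\le c\le a!\le n^n$. Order the factors so that $\nu_1\ge\nu_2\ge\cdots$. Then $\nu_l\le T/l$.

Put $J_l=m+\lfloor T/l\rfloor$ and $\Delta=D_{J_1}\cdots D_{J_d}$. By Lemma 3(b), $\Delta R^{(\nu)}(1)\in S(d,B)$, where
$$\log B=2n\log n+\sum_{l=1}^d\log B_{J_l}+O_d(n)=O(\log d)\,n\log n+O_d(n).$$
The factor $\log d$ comes from $\sum_{l\le d}1/l$. There are at most $(\#S(d,B))^T$ possible jets, and $T=O(n)$. So Step 1, (5) and Lemma 3(a) give
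$$\frac{d^t}{t!}\,n^2\log n\le O(d^s\log d)\,n^2\log n+O_d(n^2).$$
Divide by $n^2\log n$ and let $n\to\infty$. We obtain $d^t=O(d^s\log d)$, so $t\le s$. ∎

## 5. From transcendence degree to rank

The next lemma is known (see [Ph15, AF17] for case (M)). We include a direct proof.

**Lemma 6.** *The field $k$ is algebraically closed in $F$.*

*Proof.* Elements of $F$ are meromorphic near $0$ and have algebraic Laurent coefficients. For $g\in F$ algebraic over $k$, let $\Sigma(g)$ be the finite set of points of $\mathbb C\setminus\{0\}$ at which some analytic continuation of $g$ is branched.

Suppose that $\Sigma(g)$ is empty. Since $g$ is single-valued around $0$, it is then a single-valued algebraic function. So $g\in\mathbb C(z)\cap\overline{\mathbb Q}((z))=k$. This settles case (E), where all elements of $F$ are meromorphic on $\mathbb C$.

In case (M), since $F$ is finitely generated, the algebraic closure of $k$ in $F$ is a finite extension $k(\varphi)$. Let $g$ belong to it, and choose $j$ with $q^j>\#\Sigma(\varphi)$. The function $h(z)=g(z^{q^j})$ is algebraic and lies in $F$. Hence $h\in k(\varphi)$ and $\Sigma(h)\subset\Sigma(\varphi)$.

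Now $h$ is invariant under $z\mapsto\zeta z$ whenever $\zeta^{q^j}=1$, and so is $\Sigma(h)$. Having fewer than $q^j$ elements, $\Sigma(h)$ is empty. Thus $h\in k$. By the same invariance $h\in\overline{\mathbb Q}(z^{q^j})$, so $g\in k$. ∎

*Proof of Theorem 2.* We place the functions and their values in one field $\Lambda$, with a subfield $\Omega$.

- In case (E), let $\Lambda=\mathbb C((z-1))$ and $\Omega=\overline{\mathbb Q}((z-1))$. Embed $F$ in $\Lambda$ by Laurent expansion at $1$. Then $\theta^if$ becomes $\sum_ju_{i+j}(z-1)^j/j!$.
- In case (M), fix a nonprincipal ultrafilter on $\mathbb N$. Let $\Lambda$ be the field of complex sequences, two sequences being identified when they agree on a set in the ultrafilter. Let $\Omega$ be the subfield given by sequences of algebraic numbers. Embed $F$ in $\Lambda$ by $g\mapsto(g(\alpha_j))_j$. These terms are defined for large $j$, since $g$ is meromorphic at $0$. Then $\theta^if$ becomes $(u_{i+j})_j$.

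In both cases $k\subset\Omega$, and $\mathbb C$ lies in $\Lambda$ as the constants. Comparing coefficients, or terms, shows that complex numbers linearly independent over $\overline{\mathbb Q}$ remain so over $\Omega$. Applying this to monomials gives the same statement for algebraic independence.

We claim that $V$ and $W$ have the same $\Omega$-span:
$$\Omega V=\Omega W.\tag{7}$$
By (4), $W$ has a finite basis $u_{j_1},\dots,u_{j_w}$. Expanding each $u_{i+j}$ in this basis shows that $\theta^if\in\Omega W$. The reverse inclusion holds for the following reasons.

- In case (E), the matrix expressing $\theta^{j_1}f,\dots,\theta^{j_w}f$ in terms of $u_{j_1},\dots,u_{j_w}$ has entries in $\overline{\mathbb Q}[[z-1]]$. Its constant term is the identity matrix, so it is invertible.
- In case (M), by our normalization, each element of $W$ is a $\overline{\mathbb Q}$-combination of $u_j,\dots,u_{j+m-1}$ for every $j$. It is therefore an $\Omega$-combination of $f,\dots,\theta^{m-1}f$.

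By (7) and Proposition 4,
$$\operatorname{trdeg}_\Omega\Omega(F)=\operatorname{trdeg}_\Omega\Omega(W)=s\ge t=\operatorname{trdeg}_kF.$$
By Lemma 6 we may apply (F3), and we obtain
$$m=\dim_kV=\dim_\Omega\Omega V=\dim_\Omega\Omega W=w.$$
So the functions $h_l=\theta^{j_l}f$ are as required. This proves Theorem 2, and with it Theorem 1. ∎

## 6. Consequences

This section is not needed for the proof. Call an element of $k$ *regular* if it has no pole at $\alpha$. Suppose that some $\theta^jf_i$ with $j\ge1$ is a linear combination of other functions $\theta^{j'}f_{i'}$ with regular coefficients. We may substitute this combination for $X_{i,j}$ in $Q$, and clear denominators by a polynomial equal to $1$ at $\alpha$. Both conclusions of Theorem 1 are preserved.

**The lifting theorems.** Suppose that $(f_1,\dots,f_r)$ solves a system $\theta y=Ay$ for which $\alpha$ is a regular point. Then every $\theta^jf_i$ is a combination of $f_1,\dots,f_r$ with regular coefficients. So $Q$ can be chosen to involve only $z$ and the $X_{i,0}$. This recovers the lifting theorems of [Be06] and [Ph15, AF17].

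**The depth bounds of [AF24].** The largest index $j$ occurring in $Q$ can be bounded independently of $P$. Let $m_i$ be the order of the minimal equation (2) of $f_i$.

In case (E) the bound is also independent of $\alpha$. If the leading coefficient of that equation does not vanish at $\alpha$, every derivative of $f_i$ is a combination of $f_i,\dots,f_i^{(m_i-1)}$ with regular coefficients. At each of the finitely many other nonzero points, apply Theorem 2 to $f_i$. Relation (1) then expresses every derivative of $f_i$, with regular coefficients, in terms of $m_i$ fixed derivatives.

In case (M) the bound is uniform for $0<|\alpha|<r_0$, for any fixed $r_0<1$. Choose $J\ge1$ such that the leading coefficients of the equations, evaluated at $z^{q^j}$, have no zero in $0<|z|<r_0$ for $j\ge J$. Then every $\theta^jf_i$ with $j\ge J+m_i$ is a combination of $\theta^Jf_i,\dots,\theta^{J+m_i-1}f_i$ with regular coefficients.
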